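\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{satz}{Theorem}
\newtheorem{theorem}[satz]{Theorem}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{corollary}[satz]{Corollary}
\newtheorem{proposition}[satz]{Proposition}
\newenvironment{proof}{\noindent{\it Proof.}}{$\hfill\Box$\bigskip}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\SL{{\rm SL}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\tr{\mathsf{T}}

\title{On Lubotzky's navigation problem in $\SL_2(\Z/q\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We show that for every $\eps>0$ a given element of $\SL_2(\Z/q\Z)$ can be written as a positive word of length $O(\log(1/\eps)\cdot\log q)$ in the two elementary matrices in expected time $q^{\eps}(\log q)^{O(1)}$. The modulus is arbitrary and the order of the length in $q$ is optimal. This removes the factor $\log\log p$ from Larsen's bound at the cost of an arbitrarily small power of the modulus in the running time. Lubotzky's problem, which asks for polynomial time, remains open.
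}

\section{Introduction}

Let $q\ge2$ be an integer and put
\[
U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
V=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
By a {\it word} we mean a finite product of the letters $U,V$, and its {\it length} is the number of letters. Inverse letters are not allowed, which only makes the results below stronger.

Selberg's theorem \cite{Selberg} implies that the Cayley graph of $\SL_2(\F_p)$ with respect to $U^{\pm1},V^{\pm1}$ has diameter $O(\log p)$, see \cite[Proposition 8.1.1]{Lubotzky}. A count of words shows that this order cannot be lowered. The proof does not exhibit the short paths, and Lubotzky \cite[Problem 8.1.2]{Lubotzky} asked for an algorithm which finds them in time polynomial in $\log p$.

For $\SL_n$ with $n\ge3$ such algorithms exist \cite{KR}, \cite{Riley}, because large powers of an elementary matrix have short expressions already over $\Z$. This fails for $n=2$. Here Larsen \cite{Larsen} found in 2003 a probabilistic polynomial time algorithm producing paths of length
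\begin{equation}\label{f:Larsen}
O(\log p\cdot\log\log p)\,.
\end{equation}
He lifts to $\SL_2(\Z)$ and runs the Euclidean algorithm, and the second factor in \eqref{f:Larsen} comes from the typical size of the sum of partial quotients. As far as we know, paths of length $O(\log p)$ could be found only by searches of birthday type, whose running time is a fixed power of $p$.

The same question arises in cryptography, where it is the preimage problem for Z\'emor's hash function \cite{Zemor}. The idea of lifting to $\SL_2(\Z)$ was used there by Tillich and Z\'emor \cite{TZ}; see also the survey \cite{PQ}. Recent papers treat short collisions \cite{Girth} and the worst--case complexity of the problem with the length bound as a part of the input \cite{Univ}.

Our main result interpolates between Selberg's bound and Larsen's algorithm.

\begin{theorem}\label{t:main}
There are an absolute constant $C$ and a probabilistic algorithm with the following property. Given integers $q\ge2$ and $2\le M\le2\log q$ and a matrix $g\in\SL_2(\Z/q\Z)$, it returns a word which is congruent to $g$ modulo $q$ and has length
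\begin{equation}\label{f:length}
O(\log q\cdot\log M)\,.
\end{equation}
The expected number of bit operations is
\begin{equation}\label{f:time}
O\big(q^{6/M}(\log q)^{C}\big)\,.
\end{equation}
\end{theorem}

The output is always correct and always satisfies \eqref{f:length}. The expectation is over the random choices of the algorithm, for each fixed $g$. The factorization of $q$ is not needed. Taking $M=\min\{\lceil6/\eps\rceil,\lfloor2\log q\rfloor\}$, we obtain words of the optimal order.

\begin{corollary}\label{c:eps}
For any $\eps\in(0,1/2]$, any $q\ge2$ and any $g\in\SL_2(\Z/q\Z)$, a word of length $O(\log(1/\eps)\cdot\log q)$ representing $g$ can be found in expected time $O(q^{\eps}(\log q)^C)$.
\end{corollary}

Thus in time $q^{o(1)}$ the factor $\log\log p$ in \eqref{f:Larsen} can be replaced by an arbitrarily slowly growing one. The choice $M\asymp\log q$ gives back \eqref{f:Larsen}. Theorem \ref{t:main} falls short of solving Lubotzky's problem, since for bounded $M$ the time \eqref{f:time} is not polynomial in $\log q$.

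The argument is short. Fractions with partial quotients at most $M$ have density $q^{-O(1/M)}$, and a random walk on an expander reaches a set of this density in $q^{O(1/M)}$ attempts. This allows us to prescribe one column of a short word. The folding identity for continued fractions then reduces the whole problem to a bounded number of column problems.

Section \ref{sec:prime} contains the lemmas and the proof for prime moduli. Section \ref{sec:general} treats an arbitrary modulus and shows that our method cannot give a better relation between \eqref{f:length} and \eqref{f:time}.

\bigskip

The constants implied by $O$, $\ll$ and $\gg$ are absolute. We write $\log$ for the binary logarithm and $\ln$ for the natural one. Vectors are columns, $e_1,e_2$ is the standard basis, and $W^\tr$ is the transpose of $W$. The transpose of a word is a word of the same length, because $U^\tr=V$.

\section{The prime case}\label{sec:prime}

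The four lemmas of this section hold for every modulus $q\ge2$. Primality is used only at the end.

Let $x\ge1$ and $y\ge0$ be coprime integers. While $y\neq0$, the subtractive Euclidean algorithm replaces $(x,y)$ by $(x-y,y)$ if $x>y$ and by $(x,y-x)$ otherwise. It stops at $(1,0)$, and we denote the number of steps by $s(x,y)$. Each step is a multiplication by $U^{-1}$ or $V^{-1}$, so the algorithm produces a word $W$ of length $s(x,y)$ with $We_1=(x,y)^\tr$. If $y/x=[0;c_1,\dots,c_k]$, then $s(x,y)=c_1+\dots+c_k$. Put
\[
A_q(\sigma)=\{(x,y)\in\Z^2~:~1\le x\le q,\ \ 0\le y<q,\ \ \gcd(x,y)=1,\ \ s(x,y)\le\sigma\}\,.
\]

For a sequence $c=(c_1,\dots,c_k)$ of positive integers, $k\ge0$, let $P_j/Q_j$ be the convergents of $[0;c_1,\dots,c_k]$, with $Q_0=1$ and $Q_{-1}=0$. Recall that $Q_j\ge2^{(j-1)/2}$. Define
\[
\la(c)=\frac1{Q_k(Q_k+Q_{k-1})}\,,\qquad\theta=\frac{Q_{k-1}}{Q_k}\in[0,1]\,.
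\]
The empty sequence has $\la=1$. Appending a digit $a$ gives $Q_{k+1}=aQ_k+Q_{k-1}$ and hence multiplies $\la$ by
\begin{equation}\label{f:r}
r_a=\frac{1+\theta}{(a+\theta)(a+1+\theta)}\,,\qquad\mbox{where}\qquad\frac1{6a^2}\le r_a\le\frac2{a(a+1)}\,.
\end{equation}
The sums of these numbers telescope:
\begin{equation}\label{f:telescope}
\sum_{a=1}^Mr_a=\frac M{M+1+\theta}\,,\qquad\sum_{a=1}^\infty r_a=1\,.
\end{equation}

Our first lemma is a crude, uniform version of known estimates. For sharp results see Hensley \cite{Hensley} on bounded digits, and Cesaratto and Vall\'ee \cite{CV} on bounded digit averages.

\begin{lemma}\label{l:count}
Let $q,M\ge2$ be integers. Then
\[
|A_q(20\log q\cdot\log M)|\ge\frac{q^{2-6/M}}{4(M+1)^2}\,.
\]
\end{lemma}

\begin{proof}
We build a random sequence $c$, starting from the empty one. As long as $Q_k\le q/(M+1)$, append a digit $a\in\{1,\dots,M\}$ with probability $r_a(M+1+\theta)/M$. These probabilities sum to one by \eqref{f:telescope}.

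The final sequence $c=(c_1,\dots,c_k)$ satisfies
\[
q/(M+1)<Q_k\le q\,.
\]
If $k\ge1$, then $2^{(k-2)/2}\le Q_{k-1}\le q/3$, so in all cases $k\le2\log q$. Therefore any particular final sequence occurs with probability at most
\begin{equation}\label{f:atom}
\left(1+\frac2M\right)^{2\log q}\la(c)\le q^{6/M}\cdot\frac{(M+1)^2}{q^2}\,.
\end{equation}
Here we used $4/\ln2<6$.

By \eqref{f:r}, the conditional expectation of each new digit is at most
\[
2\sum_{a=1}^Mar_a\le4\sum_{a=1}^M\frac1{a+1}\le4\ln(M+1)\le5\log M\,.
\]
So the expectation of $c_1+\dots+c_k$ is at most $10\log q\cdot\log M$. By Markov's inequality this sum is at most $20\log q\cdot\log M$ with probability at least $1/2$. In view of \eqref{f:atom}, there are at least $q^{2-6/M}/(2(M+1)^2)$ final sequences with this property.

For each of them the pair $(Q_k,P_k)$ is coprime and $0\le P_k\le Q_k\le q$. Coprimality excludes $P_k=q$, so the pair belongs to our set. A rational number has at most two continued fraction expansions, and the lemma follows.
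\end{proof}

Let $\Omega_q$ be the set of vectors $(x,y)^\tr\in(\Z/q\Z)^2$ with $\gcd(x,y,q)=1$. The group $\SL_2(\Z/q\Z)$ acts on $\Omega_q$ transitively. Reduction modulo $q$ is injective on $A_q(\sigma)$, so we may regard $A_q(\sigma)$ as a subset of $\Omega_q$. For a function $f$ on $\Omega_q$ put $(\pi(g)f)(v)=f(g^{-1}v)$, and let $\|f\|$ be its $\ell^2$--norm.

We use one deep fact. By Selberg's theorem \cite{Selberg}, the Cayley graphs of the groups $\SL_2(\Z/q\Z)$, $q\ge2$, with respect to $U^{\pm1},V^{\pm1}$ form a family of expanders, see \cite[Sections 4.3, 4.4]{Lubotzky}. Applied to functions of $ge_1$, this gives an absolute constant $\kappa\in(0,1)$ such that
\begin{equation}\label{f:Selberg}
\max\{\|\pi(U)f-f\|,\ \|\pi(V)f-f\|\}\ge\kappa\|f\|
\end{equation}
for every $q$ and every function $f$ on $\Omega_q$ with zero mean. The next lemma is a standard consequence.

\begin{lemma}\label{l:mixing}
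There is an integer $m=O(\log q)$ with the following property. Let $h$ be a product of $m$ independent factors, each uniformly distributed in $\{I,U,V\}$. Then for all $v\in\Omega_q$ and $A\subseteq\Omega_q$
\[
\frac{|A|}{2|\Omega_q|}\le\mathbb P(h^{-1}v\in A)\le\frac{3|A|}{2|\Omega_q|}\,.
\]
\end{lemma}

\begin{proof}
Put $T=(\pi(I)+\pi(U)+\pi(V))/3$. For three vectors $f_1,f_2,f_3$ of equal norm one has
\[
\Big\|\frac{f_1+f_2+f_3}3\Big\|^2=\|f_1\|^2-\frac19\sum_{i<j}\|f_i-f_j\|^2\,.
\]
Hence \eqref{f:Selberg} shows that $T$ has norm at most $\rho=(1-\kappa^2/9)^{1/2}$ on functions with zero mean. The probability in question equals $(T^m\mathbf1_A)(v)$. It therefore differs from $|A|/|\Omega_q|$ by at most $\rho^m|A|^{1/2}\le\rho^m|A|$. It remains to take the least $m$ with $\rho^m\le1/(2q^2)$.
\end{proof}

From now on $2\le M\le2\log q$. We say that a word {\it can be found} if a probabilistic algorithm returns it with length \eqref{f:length} in expected time \eqref{f:time}. This property is preserved by transposition and by products of a bounded number of words.

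\begin{lemma}\label{l:column}
Given $v\in\Omega_q$, a word $W$ with $We_1\equiv v\pmod q$ can be found.
\end{lemma}

\begin{proof}
Put $\sigma=20\log q\cdot\log M$. One trial goes as follows. Choose $h$ as in Lemma \ref{l:mixing} and compute the representative $(x,y)$ of $h^{-1}v$ with $1\le x\le q$, $0\le y<q$. Check that $\gcd(x,y)=1$, and run at most $\sigma$ steps of the subtractive algorithm. The trial succeeds if $(1,0)$ is reached, that is, if $(x,y)\in A_q(\sigma)$.

In this case we obtain a word $W_0$ of length at most $\sigma$ with $W_0e_1\equiv h^{-1}v$. Then $W=hW_0$ has length at most $m+\sigma$ and satisfies $We_1\equiv v$.

A trial costs a number of bit operations polynomial in $\log q$. By Lemmas \ref{l:count} and \ref{l:mixing} it succeeds with probability at least $q^{-6/M}/(8(M+1)^2)$. We repeat independent trials until one succeeds. Since $M\le2\log q$, the expected time is \eqref{f:time}.
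\end{proof}

Lemma \ref{l:column} gives no control of the second column of $W$. We get around this by using expressions in $W$ which depend on a single vector. Put
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad w=Ve_1=\begin{pmatrix}1\\1\end{pmatrix}.
\]
Every matrix $W$ of determinant one satisfies $WJW^\tr=J$. Also, $J^4=I$ and $U^2=ww^\tr+J$. Hence
\begin{equation}\label{f:inverse}
W^{-1}=JW^\tr J^3
\end{equation}
and
\begin{equation}\label{f:fold}
WU^2W^\tr=(Ww)(Ww)^\tr+J\,.
\end{equation}
Identity \eqref{f:fold} is a matrix form of the Folding lemma \cite{PS}. Niederreiter \cite{Nied} applied that lemma to Zaremba's conjecture, and similar matrix identities are used by Mercat \cite{Mercat}.

\begin{lemma}\label{l:squares}
Given a unit $x\in(\Z/q\Z)^*$, words congruent to $U^{x^2}$ and to $U^{-x^2}$ modulo $q$ can be found.
\end{lemma}

\begin{proof}
We first find a word for $J$. By Lemma \ref{l:column}, take a word $W$ with $We_1\equiv e_2$. Since $Ue_1=e_1$, we may delete the letters $U$ at the right end of $W$. What remains is not empty, because $e_2\not\equiv e_1$. So it has the form $W_1V$, where $W_1w\equiv e_2$. By \eqref{f:fold},
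\[
W_1U^2W_1^\tr U\equiv\begin{pmatrix}0&1\\-1&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}=J\pmod q\,.
\]
Thus a word for $J$ can be found. By \eqref{f:inverse}, whenever a word can be found, so can a word for its inverse modulo $q$. In particular this applies to the one--letter word $U$.

Now use Lemma \ref{l:column} to find a word $W_x$ with $W_xe_1\equiv xe_1$. Modulo $q$ the matrix $W_x$ is upper triangular with diagonal entries $x,x^{-1}$. Whatever its remaining entry is, we have
\[
W_xU^{\pm1}W_x^{-1}\equiv U^{\pm x^2}\pmod q\,,
\]
and words for all three factors on the left can be found.
\end{proof}

We can now prove Theorem \ref{t:main} for an odd prime $q=p$. By Lemma \ref{l:column}, find a word $W$ with $We_1\equiv ge_1$. The matrix $W^{-1}g$ has determinant one and fixes $e_1$. Therefore
\begin{equation}\label{f:reduction}
g\equiv WU^t\pmod q
\end{equation}
for an integer $0\le t<q$, which we compute by multiplying the matrices. In $\F_p$ one has
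\[
t=\Big(\frac{t+1}2\Big)^2-\Big(\frac{t-1}2\Big)^2\,.
\]
Each of the two squares is either zero or the square of a unit. Hence Lemma \ref{l:squares} gives a word for $U^t$, and \eqref{f:reduction} gives a word for $g$. $\hfill\Box$

\section{The general case}\label{sec:general}

\subsection{An arbitrary modulus}

Reduction \eqref{f:reduction} is valid for every $q$. It remains to express $t$ through squares of units without factoring $q$.

Write $t=72n+j$ with $0\le j<72$. For any integer $x$,
\begin{equation}\label{f:four}
72n=(x+6n+6)^2-(x+6n)^2-(x+6)^2+x^2\,.
\end{equation}
Choose $x$ uniformly modulo $q$. We estimate the probability that all four numbers squared in \eqref{f:four} are coprime to $q$. They are congruent to each other modulo $6$. So each of the primes $2,3$ excludes at most one residue class of $x$, and each larger prime divisor of $q$ excludes at most four.

Let $p_1<\dots<p_\omega$ be the prime divisors of $q$ exceeding $3$. Then $p_i\ge i+4$ and $\omega\le\log q$. By the Chinese remainder theorem, the probability is at least
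\[
\frac13\prod_{i=1}^\omega\Big(1-\frac4{p_i}\Big)\ge\frac13\prod_{i=1}^\omega\frac i{i+4}=\frac13\binom{\omega+4}4^{-1}\gg(\log q)^{-4}\,.
\]
Coprimality is checked by the Euclidean algorithm, so a suitable $x$ is obtained in expected polynomial time.

Four applications of Lemma \ref{l:squares} now give a word for $U^{72n}$. Appending $j$ letters $U$, we get a word for $U^t$, and then \eqref{f:reduction} gives a word for $g$. Lemma \ref{l:column} has been called a bounded number of times, and each of its outputs occurs a bounded number of times in the final word. This proves Theorem \ref{t:main}. $\hfill\Box$

\subsection{Discussion}

Lemma \ref{l:count} is the only source of the power of $q$ in \eqref{f:time}, and it is sharp up to the values of the constants. The following bound is a rational counterpart of the dimension estimates in \cite{CV}.

\begin{proposition}\label{p:sharp}
There are absolute constants $c_0,M_0>0$ such that for all integers $q\ge2$ and $M\ge M_0$
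\[
|A_q(c_0\log q\cdot\log M)|\ll q^{2-1/M}\log q\,.
\]
\end{proposition}

\begin{proof}
Let $0<\eta\le1/4$. We have $r^{1-\eta}-r\le\eta r^{1-\eta}\ln(1/r)$ for $0<r\le1$. So \eqref{f:r} gives $\sum_a(r_a^{1-\eta}-r_a)\le C_1\eta$ with an absolute constant $C_1\ge1$. Moreover, $1-e^{-a/M}\ge a/(2M)$ for $a\le M$. Using \eqref{f:r} and \eqref{f:telescope}, we get
\[
\sum_{a=1}^\infty r_a^{1-\eta}e^{-a/M}\le1+C_1\eta-\sum_{a=1}^M\frac1{12aM}\le1+C_1\eta-\frac{\ln M}{12M}\,.
\]
Take $\eta=\ln M/(12C_1M)$. Then the right--hand side equals one, and induction on $k$ shows that
\begin{equation}\label{f:Chernoff}
\sum_{c=(c_1,\dots,c_k)}\la(c)^{1-\eta}e^{-(c_1+\dots+c_k)/M}\le1\,,\qquad k\ge0\,.
\end{equation}

A pair $(x,y)\in A_q(\sigma)$ with $y\le x$ comes from a sequence $c$ with $k\le2\log q+1$, $\la(c)\ge1/(2q^2)$ and digit sum at most $\sigma$. The pairs with $y>x$ at most double the count, because $s(x,y)=s(y,x)$ for $x,y\ge1$. Hence \eqref{f:Chernoff} implies
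\[
|A_q(\sigma)|\ll q^{2-2\eta}e^{\sigma/M}\log q\,.
\]
For $\sigma=\ln q\cdot\ln M/(12C_1)$ the right--hand side is $q^{2-\eta}\log q$. Finally, $\eta\ge1/M$ as soon as $M\ge e^{12C_1}$.
\end{proof}

Since $|\Omega_q|\gg q^2$, Proposition \ref{p:sharp} and the upper bound in Lemma \ref{l:mixing} show the following. For fixed $K$, a trial which accepts only words $W_0$ of length at most $K\log q$ succeeds with probability at most $q^{-\delta}$ for all large $q$, where $\delta=\delta(K)>0$. So repeating our trials cannot solve Lubotzky's problem in polynomial time. This says nothing about other algorithms.

On the other hand, all steps after Lemma \ref{l:column} take expected polynomial time, apart from the calls to that lemma. To solve the problem it would therefore suffice to have a polynomial time procedure which, for a proportion $(\log q)^{-O(1)}$ of the vectors $v\in\Omega_q$, finds a coprime pair $(x,y)\equiv v\pmod q$ with $s(x,y)=O(\log q)$. The proofs of Zaremba's conjecture announced in \cite{Shkredov} and \cite{Zhang} concern the existence of fractions with bounded partial quotients, and we do not know how to extract such a procedure from them.

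\begin{thebibliography}{99}

\bibitem{CV} E.~Cesaratto, B.~Vall\'ee, {\it Hausdorff dimension of real numbers with bounded digit averages}, Acta Arith. 125 (2006), 115--162.

\bibitem{Hensley} D.~Hensley, {\it Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}, J. Number Theory 40 (1992), 336--358.

\bibitem{KR} M.~Kassabov, T.~Riley, {\it Diameters of Cayley graphs of Chevalley groups}, European J. Combin. 28 (2007), 791--800.

\bibitem{Larsen} M.~Larsen, {\it Navigating the Cayley graph of $\SL_2(\F_p)$}, Int. Math. Res. Not. 2003, no.~27, 1465--1471.

\bibitem{Lubotzky} A.~Lubotzky, {\it Discrete groups, expanding graphs and invariant measures}, Progr. Math. 125, Birkh\"auser, 1994.

\bibitem{Mercat} P.~Mercat, {\it Construction de fractions continues p\'eriodiques uniform\'ement born\'ees}, J. Th\'eor. Nombres Bordeaux 25 (2013), 111--146.

\bibitem{Nied} H.~Niederreiter, {\it Dyadic fractions with small partial quotients}, Monatsh. Math. 101 (1986), 309--315.

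\bibitem{PQ} C.~Petit, J.-J.~Quisquater, {\it Rubik's for cryptographers}, Notices Amer. Math. Soc. 60 (2013), 733--740.

\bibitem{PS} A.J.~van der Poorten, J.~Shallit, {\it Folded continued fractions}, J. Number Theory 40 (1992), 237--250.

\bibitem{Riley} T.~Riley, {\it Navigating in the Cayley graphs of $\SL_N(\Z)$ and $\SL_N(\F_p)$}, Geom. Dedicata 113 (2005), 215--229.

\bibitem{Selberg} A.~Selberg, {\it On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. 8 (1965), 1--15.

\bibitem{Shkredov} I.D.~Shkredov, {\it On some results of Korobov and Larcher and Zaremba's conjecture}, arXiv:2603.14116.

\bibitem{TZ} J.-P.~Tillich, G.~Z\'emor, {\it Group-theoretic hash functions}, in: Algebraic Coding, Lecture Notes in Comput. Sci. 781, Springer, 1994, 90--110.

\bibitem{Zemor} G.~Z\'emor, {\it Hash functions and graphs with large girths}, in: EUROCRYPT '91, Lecture Notes in Comput. Sci. 547, Springer, 1991, 508--511.

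\bibitem{Zhang} X.~Zhang, {\it Expansion in $\SL_2(\Z/q\Z)$ and Zaremba's conjecture}, arXiv:2605.02518.

\bibitem{Girth} {\it Bounds on the girth of the Cayley graph and minimum collision length for Cayley hash functions based on matrices}, arXiv:2612.35008.

\bibitem{Univ} {\it Universality of bounded preimages in $\SL_2$}, arXiv:2612.50857.

\end{thebibliography}

\end{document}
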